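\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Horn}{Horn}

\begin{document}

\title[Lipschitz invariance of gradient canyons]{Size of the gradient and Lipschitz invariance of gradient canyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

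\begin{abstract}
We characterise the gradient canyons of a holomorphic function of two variables by the sizes of the function and of its gradient. This gives a short and elementary proof of the theorem of P\u aunescu and Tib\u ar that the canyons, their degrees, their clusters and their contact orders are bi-Lipschitz invariants.
\end{abstract}

\maketitle

\section{Introduction}

Henry and Parusi\'nski \cite{HP1,HP2} discovered that the bi-Lipschitz classification of function germs $f:(\bC^2,0)\to(\bC,0)$ has moduli, which can be read from the values of $f$ along its polar curve.

The polar curve also governs the curvature of the Milnor fibre. Garc\'ia Barroso and Teissier \cite{GT} located the zones where this curvature concentrates, and Koike, Kuo and P\u aunescu \cite{KKP} described them by families of arcs called gradient canyons.

P\u aunescu and Tib\u ar \cite[Theorem 5.9]{PT} joined the two subjects. They proved that if $f=g\circ\varphi$ with $\varphi$ a bi-Lipschitz homeomorphism, then the canyons of $f$ correspond to those of $g$, along with their degrees, clusters and contact orders. Their proof follows the concentration of curvature through $\varphi$. It relies on Langevin's exchange formula, on results of \cite{GT,KKP,HP1,HP2}, and on estimates for a substitute of the Jacobian matrix of $\varphi$. Further invariants have been built on this theorem \cite{MPT1,MPT2,MPT3,N}, and we know of no other proof of it.

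We give here a proof which needs only the Newton--Puiseux factorisation and elementary estimates. It uses no curvature, and none of the results just mentioned.

Let us describe the data; the details are in \S\ref{s:canyons}. Let $m$ be the order of $f$. A \emph{polar} is a Puiseux root $x=\gamma(y)$ of $f_x$. It has an \emph{exponent} $h=\ord f(\gamma(y),y)$ and a \emph{degree} $d$, and $d>1$ if and only if $h>m$. Its \emph{canyon} consists of the arcs which agree with $\gamma$ below the order $d$, and its \emph{horns} are the sets $|x-\gamma(y)|\le\rho|y|^d$. Our key statement is Proposition \ref{p:key}: \emph{for $m<h<\infty$, a set germ lies in a finite union of horns of exponent $h$ if and only if its points $p$ satisfy}
\[
|f(p)|\sim\|p\|^h \quad\text{\emph{and}}\quad \|\grad f(p)\|\lesssim\|p\|^{h-1}.
\]

These two conditions are visibly preserved by $\varphi$. Horns are connected, and horns of different canyons are disjoint. The degree is measured by the volume of a horn, and the contact by the distance between two horns. Theorem \ref{t:horns} follows: \emph{$\varphi$ sends horns into horns, and the resulting bijection of canyons preserves exponents, degrees and contact orders.} The theorem of P\u aunescu and Tib\u ar is a direct consequence (Theorem \ref{t:main}). So is their correspondence of canyon disks (Theorem \ref{t:disks}), which in \cite{PT} is the main intermediate step. The germs need not be reduced, and $\varphi$ need not be subanalytic.

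The idea of comparing $\|\grad f\|$ with $\|\grad g\|\circ\varphi$, and of looking at the sets where $\|p\|\,\|\grad f(p)\|$ is comparable to $|f(p)|$, is due to Henry and Parusi\'nski \cite{HP2}. Horn neighbourhoods serve in Lipschitz questions in \cite{HP1,KP}. Lemmas \ref{l:degree} and \ref{l:same} are essentially known, see \cite[Theorem B]{KKP} and \cite[Lemma 3.4, Proposition 3.7]{PT}, and we prove them directly. That $\varphi$ sends a polar into a horn is deduced from \cite{PT} in \cite{MPT1,N}. What we add is the exact identification of the horns in Proposition \ref{p:key}, and the proof based on it.

\begin{example}
Take the pair $f=x^3+y^{12}$ and $g=x^3+x^2y^5+y^{12}$ from \cite[Example 1.2]{PT}. All polars have exponent $12$. For $f$, the two conditions above amount to $|x|^2\lesssim|y|^{11}$, which describes one horn, of degree $11/2$. For $g$ they amount to $|x|\,|3x+2y^5|\lesssim|y|^{11}$, which describes two disjoint horns, of degree $6$. Hence $f$ and $g$ are not bi-Lipschitz equivalent.
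\end{example}

\section{Gradient canyons}\label{s:canyons}

Subsets of $\bC^2$ are regarded as germs at the origin, with the origin removed. We write $A\lesssim B$ on a set if $A\le CB$ at all its points close enough to $0$, for some constant $C$. We write $A\sim B$ if $A\lesssim B$ and $B\lesssim A$.

Let $f:(\bC^2,0)\to(\bC,0)$ be a non-zero holomorphic germ of order $m$. As in \cite{KKP,PT}, the linear coordinates are chosen so that its initial form satisfies $f_m(1,0)\ne0$. The Newton--Puiseux theorem (see \cite{W}) gives
\begin{equation}\label{eq:fact}
f=u\prod_{i=1}^{m}\bigl(x-\zeta_i(y)\bigr),\qquad
f_x=v\prod_{j=1}^{m-1}\bigl(x-\gamma_j(y)\bigr),
\end{equation}
where $u,v$ are units and $\zeta_i,\gamma_j$ are convergent Puiseux series of order $\ge1$. The $\gamma_j$ are the \emph{polars} of $f$.

A choice of $\log y$ fixes the values of all Puiseux series at $y\neq 0$, and another choice replaces the series by conjugates. Whatever the choice, $|\alpha(y)|\sim|y|^{\ord\alpha}$, and the derivative $\alpha'$ is bounded if $\ord\alpha\ge1$. A series $\alpha$ of order $\ge1$ and its conjugates define one irreducible curve germ $\alpha_*$. The \emph{contact order} $k(\alpha,\beta)$ is the maximum of $\ord(\alpha-\tilde\beta)$ over the conjugates $\tilde\beta$ of $\beta$. It is symmetric and depends only on $\alpha_*$ and $\beta_*$.

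\begin{definition}[\cite{KKP,PT}]
The \emph{exponent} of a polar $\gamma$ is $h(\gamma):=\ord f(\gamma(y),y)\ge m$. If it is finite, the \emph{gradient degree} $d_{\gr}(\gamma)$ is the least $q\ge1$ such that
\[
\ord\|\grad f(\gamma(y)+cy^q,y)\|=\ord\|\grad f(\gamma(y),y)\|\quad\text{for generic } c\in\bC.
\]
Otherwise $d_{\gr}(\gamma):=\infty$. The \emph{gradient canyon} of $\gamma$ is
\[
\GC(\gamma):=\{\alpha_*\mid k(\gamma,\alpha)\ge d_{\gr}(\gamma)\}.
\]
\end{definition}

Thus there is at most one canyon of degree $1$, and the canyons of infinite degree are the multiple branches of $\{f=0\}$. The remaining canyons will be called \emph{tangential}.

Let $\gamma$ be a polar of finite exponent $h$, and set
\[
\nu_\gamma(q):=\sum_{j=1}^{m-1}\min\{q,\ord(\gamma-\gamma_j)\},\qquad q\ge1.
\]
This function is piecewise linear, and $\nu_\gamma(1)=m-1$. Its slopes are positive integers, because $\gamma$ is one of the $\gamma_j$. So there is a unique $d\ge1$, a rational number, such that
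\begin{equation}\label{eq:d}
\nu_\gamma(d)=h-1,
\end{equation}
and $d>1$ if and only if $h>m$. For $\rho>0$ we define the \emph{horn}
\[
\Horn(\gamma;\rho):=\{(x,y)\mid y\ne0,\ |x-\gamma(y)|\le\rho|y|^d\text{ for some choice of }\log y\}.
\]
Its points $p=(x,y)$ satisfy $\|p\|\sim|y|$.

\begin{lemma}\label{l:degree}
On $\Horn(\gamma;\rho)$ we have
\begin{equation}\label{eq:est}
f(x,y)=f(\gamma(y),y)+O(|y|^{h+d-1}),\qquad \|\grad f(x,y)\|\lesssim|y|^{h-1}.
\end{equation}
Moreover $d_{\gr}(\gamma)=d$.
\end{lemma}

\begin{proof}
Write $x=\gamma(y)+cy^d$ with $|c|\le\rho$. Bounding each factor in \eqref{eq:fact} gives $|f_x|\lesssim|y|^{\nu_\gamma(d)}=|y|^{h-1}$ on the horn. Integration in $x$ yields the first estimate.

The function $F(c,y):=f(\gamma(y)+cy^d,y)$ is holomorphic in $(c,y^{1/N})$ for a suitable integer $N$. It is $O(|y|^h)$, hence divisible by $y^h$, and so $\partial_yF=O(|y|^{h-1})$. The identity $f_y=\partial_yF-(\gamma'+cd\,y^{d-1})f_x$ now gives the second estimate.

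Along $\gamma$ we have $f_x=0$ and $f_y=\frac{d}{dy}f(\gamma(y),y)$, so the gradient has order $h-1$. Along $\gamma+cy^q$ with generic $c$, the order of $f_x$ is $\nu_\gamma(q)$. For $q<d$ this is less than $h-1$. For $q=d$ it equals $h-1$, and by \eqref{eq:est} so does the order of the gradient. Hence $d_{\gr}(\gamma)=d$.
\end{proof}

\begin{lemma}\label{l:same}
Let $\gamma$ be a polar of degree $1<d<\infty$, and let $\beta$ be a root of $f$ or of $f_x$ with $k(\gamma,\beta)\ge d$. Then $\beta$ is not a root of $f$, and it has the same exponent, degree and canyon as $\gamma$.
\end{lemma}

\begin{proof}
After conjugation, $\ord(\beta-\gamma)\ge d$. Since $d>1$, \eqref{eq:est} gives $\ord f(\beta(y),y)=h(\gamma)<\infty$. So $\beta$ is a polar of the same exponent. Moreover $\nu_\beta(d)=\nu_\gamma(d)$, so $\beta$ has degree $d$ by \eqref{eq:d}. The two canyons then coincide.
\end{proof}

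\section{The horn domains}\label{s:horns}

We call \emph{pieces} of $f$ its tangential canyons and the branches of $\{f=0\}$. A tangential canyon is represented by any of its polars, whose horns are the \emph{horns of the canyon}. By Lemma \ref{l:same}, its exponent and degree are well defined, and finitely many of its horns always lie in a single one. A branch is represented by any of its roots $\zeta_i$. We give it $h=d=\infty$ and read $|y|^\infty$ as $0$, so that its only horn is the branch itself.

If $\alpha,\beta$ represent different pieces $P,Q$, of degrees $d_P,d_Q$, then Lemma \ref{l:same} shows that
\begin{equation}\label{eq:k}
k(P,Q):=k(\alpha,\beta)<\min\{d_P,d_Q\}.
\end{equation}
In particular this contact order does not depend on the representatives.

\begin{lemma}\label{l:metric}
Let $H$ be a horn of a piece $P$.
\begin{enumerate}
\item For small $\eta$, the set $H\cap\{|y|<\eta\}$ is connected. Moreover $H$ is closed in a punctured neighbourhood of $0$.
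\item If $d_P<\infty$, the volume of $H\cap\{\|p\|<\eta\}$ is $\sim\eta^{2d_P+2}$ as $\eta\to0$.
\item If $H'$ is a horn of a piece $Q\ne P$, then $\dist(p,H')\sim\|p\|^{k(P,Q)}$ for $p\in H$. In particular $H$ and $H'$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ have centre $\alpha$ and radius $\rho$. It is parametrised by $(c,t)\mapsto(\alpha(t^N)+c|t|^{Nd_P},t^N)$, with $|c|\le\rho$ and $t\ne0$, where $N$ is the number of conjugates of $\alpha$. This gives (a). Each slice $y=\mathrm{const}$ is a union of at least one and at most $N$ disks of radius $\rho|y|^{d_P}$, which gives (b).

For (c), put $k=k(P,Q)$ and let $p=(x,y)\in H$, with $|x-\alpha(y)|\le\rho|y|^{d_P}$. Some conjugate $\beta$ of the centre of $H'$ satisfies $\ord(\alpha-\beta)=k$. The point $(\beta(y),y)\in H'$ shows that $\dist(p,H')\lesssim|y|^k$.

Now let $p'=(x',y')$ be any point of $H'$. If $|y-y'|>|y|/2$, then $\|p-p'\|\gtrsim|y|^k$ because $k\ge1$. Otherwise, continue $\log y$ along the segment from $y$ to $y'$. Then $|x'-\beta(y')|\lesssim|y|^{d_Q}$ for some conjugate $\beta$ of the centre of $H'$, and $|\beta(y)-\beta(y')|\lesssim|y-y'|$. Therefore
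\[
|y|^k\lesssim|\alpha(y)-\beta(y)|\lesssim\|p-p'\|+|y|^{d_P}+|y|^{d_Q}.
\]
The last two terms are $o(|y|^k)$ by \eqref{eq:k}, so again $\|p-p'\|\gtrsim|y|^k$.
\end{proof}

We can now recognise the horns without reference to the polars.

\begin{proposition}\label{p:key}
Let $m<h<\infty$. A set germ $X$ lies in a finite union of horns of tangential canyons of exponent $h$ if and only if
\begin{equation}\label{eq:key}
|f(p)|\sim\|p\|^h\quad\text{and}\quad\|\grad f(p)\|\lesssim\|p\|^{h-1}\qquad\text{on }X.
\end{equation}
\end{proposition}

\begin{proof}
Such horns satisfy \eqref{eq:key} by \eqref{eq:est}, since their degrees are $>1$.

Conversely, assume \eqref{eq:key}. If $m=1$ then $X$ is the empty germ, so let $m\ge2$. For each $p=(x,y)\in X$, fix a value of $\log y$ (if $y=0$, all the series vanish), and choose a polar $\gamma$ for which
\[
r:=|x-\gamma(y)|
\]
is least. After splitting $X$ into finitely many subsets, we may assume that $\gamma$ is the same for all $p$, and that $X$ accumulates at $0$.

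By \eqref{eq:fact} we have $r^{m-1}\lesssim|f_x(p)|\lesssim\|p\|^{h-1}$. As $h>m$, this gives $r=o(\|p\|)$. Since $|x|\le r+O(|y|)$, it follows that $\|p\|\sim|y|$ and $r=o(|y|)$.

Consider the increasing function of $s\ge0$
\[
\Pi(s):=\prod_{j=1}^{m-1}\bigl(s+|\gamma(y)-\gamma_j(y)|\bigr).
\]
By the choice of $\gamma$, we have $r+|\gamma(y)-\gamma_j(y)|\le 2r+|x-\gamma_j(y)|\le3|x-\gamma_j(y)|$ for all $j$. Hence
\begin{equation}\label{eq:Pi}
\Pi(r)\lesssim|f_x(p)|\lesssim|y|^{h-1}.
\end{equation}

On the segment from $(\gamma(y),y)$ to $p$ we have $|f_x|\lesssim\Pi(r)$, by \eqref{eq:fact}. Thus
\[
|f(p)-f(\gamma(y),y)|\lesssim r|y|^{h-1}=o(|y|^h).
\]
Since $|f(p)|\sim|y|^h$, the polar $\gamma$ has exponent exactly $h$. In particular its degree $d$ satisfies $1<d<\infty$, and $\Pi(|y|^d)\sim|y|^{\nu_\gamma(d)}=|y|^{h-1}$.

Finally, one of the factors of $\Pi(s)$ is $s$ itself, so $\Pi(s)/s$ is non-decreasing. Whenever $r\ge|y|^d$, we therefore get from \eqref{eq:Pi}
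\[
\frac{r}{|y|^d}\le\frac{\Pi(r)}{\Pi(|y|^d)}\lesssim1.
\]
So $X\subset\Horn(\gamma;\rho)$ for some $\rho$.
\end{proof}

\section{The correspondence of canyons}\label{s:corr}

From now on $f=g\circ\varphi$, where $f,g$ are as in \S\ref{s:canyons} and $\varphi:(\bC^2,0)\to(\bC^2,0)$ is a bi-Lipschitz homeomorphism. The norm $\|\grad f(p)\|$ is the upper limit of $|f(p')-f(p)|/\|p'-p\|$ as $p'\to p$, and likewise for $g$. Hence
\begin{equation}\label{eq:compare}
\|\varphi(p)\|\sim\|p\|,\qquad g(\varphi(p))=f(p),\qquad \|\grad g(\varphi(p))\|\sim\|\grad f(p)\|.
\end{equation}
The order of $f$ is the largest $m$ such that $|f(p)|\lesssim\|p\|^m$, so $f$ and $g$ have the same order.

\begin{theorem}\label{t:horns}
There is a unique bijection $\Phi$ from the pieces of $f$ to the pieces of $g$ such that $\varphi$ maps every horn of $P$ into a horn of $\Phi(P)$, and $\varphi^{-1}$ maps every horn of $\Phi(P)$ into a horn of $P$. It sends branches to branches and tangential canyons to tangential canyons, and it preserves exponents, degrees and contact orders.
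\end{theorem}

\begin{proof}
Let $H$ be a horn of a piece $P$ of $f$. If $P$ is a canyon of exponent $h$, then $H$ satisfies \eqref{eq:key} for $f$, so $\varphi(H)$ satisfies it for $g$, by \eqref{eq:compare}. By Proposition \ref{p:key}, $\varphi(H)$ lies in a finite union of horns of canyons of $g$ of exponent $h$. If $P$ is a branch, $\varphi(H)$ lies in the union of the branches of $\{g=0\}$.

In both cases we may take one horn for each piece. These horns are closed and disjoint, and $\varphi(H)$ is connected, by Lemma \ref{l:metric}. So $\varphi(H)$ lies in a horn $H'$ of a single piece $\Phi(P)$, which has the same exponent as $P$. This piece does not depend on $H$, since two horns of $P$ lie in a third one. The same construction for $\varphi^{-1}$ gives a map $\Psi$. As $H$ lies in a horn of $\Psi(\Phi(P))$, we have $\Psi(\Phi(P))=P$, and symmetrically $\Phi\circ\Psi$ is the identity.

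Let $P$ be a canyon. A bi-Lipschitz map changes volumes by bounded factors, so the inclusion $\varphi(H)\subset H'$ and Lemma \ref{l:metric}(b) give $\eta^{2d_P+2}\lesssim\eta^{2d_{\Phi(P)}+2}$. Thus $d_P\ge d_{\Phi(P)}$, and equality holds by symmetry.

Let $H_1$ be a horn of a piece $Q\ne P$, and let $H_1'\supset\varphi(H_1)$ be a horn of $\Phi(Q)$. For $p\in H$, Lemma \ref{l:metric}(c) gives
\[
\|p\|^{k(\Phi(P),\Phi(Q))}\sim\dist(\varphi(p),H_1')\lesssim\dist(p,H_1)\sim\|p\|^{k(P,Q)}.
\]
Thus $k(\Phi(P),\Phi(Q))\ge k(P,Q)$, and equality holds by symmetry.
\end{proof}

\subsection{The canyon disks}

This subsection recovers \cite[Theorem 5.8]{PT}. It is not needed for Theorem \ref{t:main}.

Let $\cC$ be a tangential canyon of degree $d$ and exponent $h$. Let $J$ be the sum of the terms of order $<d$ of one of its polars $\gamma$. Here we centre the horns of $\cC$ at $J$ instead of $\gamma$. Since $\gamma-J=O(|y|^d)$, a horn of either kind lies in one of the other kind, so Theorem \ref{t:horns} still applies. The \emph{canyon disks} of a horn $H$ are the connected components of $H\cap\{f=\lambda\}$ in a small ball, for $\lambda\ne0$ small enough. Their degree is $d$.

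\begin{theorem}\label{t:disks}
Let $H$ and $H'\supset\varphi(H)$ be horns of $\cC$ and $\Phi(\cC)$. For all small $\lambda\ne0$, the map $\varphi$ induces a bijection between the canyon disks of $H$ and those of $H'$, which have the same degree.
\end{theorem}

\begin{proof}
Let $n$ be the number of conjugates of $J$. They differ at orders $<d$, so $H$ is parametrised injectively by $y=t^n$, $x=J(y)+w$, with $t\ne0$ and $|w|\le\rho|t|^{nd}$. The function $f(J(t^n),t^n)$ is a power series in $t$. By \eqref{eq:est} its order is $nh$, and $f=at^{nh}(1+o(1))$ on $H$, with $a\ne0$.

Fix a small $\varepsilon>0$. For small $\lambda$, every point of $H\cap\{f=\lambda\}$ has $t$ in one of the $nh$ disjoint disks $|t-t_0|<\varepsilon|t_0|$, where $at_0^{nh}=\lambda$. On such a disk choose a branch of $t^{nd}$ and write $w=ct^{nd}$. By Rouch\'e's theorem, for each $|c|\le\rho$ the equation $f=\lambda$ has exactly one solution $t$ there, and it depends holomorphically on $c$. So $H\cap\{f=\lambda\}$ consists of $nh$ disjoint disks, indexed by $t_0$. In particular, enlarging $\rho$ induces a bijection of components.

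Choose a horn $H''\supset\varphi^{-1}(H')$ of $\cC$. The composition
\[
H\cap\{f=\lambda\}\xrightarrow{\ \varphi\ }H'\cap\{g=\lambda\}\xrightarrow{\ \varphi^{-1}\ }H''\cap\{f=\lambda\}
\]
is the inclusion, so the first map is injective on components. By symmetry $\cC$ and $\Phi(\cC)$ have the same number of disks, so it is bijective on components.
\end{proof}

\subsection{The clusters of canyons}

We recall the clusters of \cite[\S5.3]{PT}. A polar $\gamma$ of finite exponent grows on a \emph{bar} of the Kuo--Lu tree \cite{KL} of $f$, namely
\[
\{\alpha\mid\ord(\alpha-\gamma)\ge\theta\},\qquad\text{of height }\theta=\max_i\ord(\gamma-\zeta_i).
\]
A canyon contains all the conjugates of its polars, so conjugate bars carry the same canyons, and we identify them. A bar is then determined by its height $\theta$ and by the set $S$ of branches of $\{f=0\}$ having a root in it. We write $B=(\theta,S)$ and $\varphi(B):=(\theta,\varphi(S))$. The bar of a tangential canyon $\cC$ is given by
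\begin{equation}\label{eq:bar}
\theta=\max_Z k(\cC,Z),\qquad S=\{Z\mid k(\cC,Z)=\theta\},
\end{equation}
where $Z$ runs over the branches of $\{f=0\}$.

Let $G_d(f)$ be the set of canyons of degree $d>1$. For finite $d$, the \emph{cluster} $G_{d,B,h}(f)\subset G_d(f)$ consists of those which grow on the bar $B$ and have exponent $h$. For $\cC$ in this cluster, let $K(\cC)$ be the set of its contact orders with the other canyons of the cluster, counted with multiplicity. The \emph{sub-cluster} $G_{d,B,h,\omega}(f)$ consists of the canyons of $G_{d,B,h}(f)$ with $K(\cC)=\omega$.

\begin{theorem}[P\u aunescu--Tib\u ar]\label{t:main}
The bi-Lipschitz map $\varphi$ induces a degree-preserving bijection $\Phi$ between the gradient canyons of $f$ and those of $g$, with the following properties.
\begin{enumerate}
\item $\Phi(G_d(f))=G_d(g)$ and $\Phi(G_{d,B,h}(f))=G_{d,\varphi(B),h}(g)$, for all $d>1$, $B$ and $h$.
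\item $K(\Phi(\cC))=K(\cC)$ for every tangential canyon $\cC$, and $\Phi(G_{d,B,h,\omega}(f))=G_{d,\varphi(B),h,\omega}(g)$ for all $\omega$.
\item $\Phi$ preserves the contact order of any two canyons of degree $>1$, and therefore the contact orders between any two clusters or sub-clusters.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{t:horns} gives the bijection on tangential canyons and on branches. The canyons of infinite degree are the branches along which the gradient vanishes, so they correspond by \eqref{eq:compare}.

Next consider degree $1$. Let $R(z):=f_m(z,1)$ have $\ell$ distinct roots, so that $\{f=0\}$ has $\ell$ tangent lines. The coefficients $c_j$ of $y$ in the polars $\gamma_j$ are the $m-1$ roots of $R'$, with multiplicity, and $\gamma_j$ has degree $1$ exactly when $R(c_j)\ne0$. So there are $\ell-1$ polars of degree $1$. Two branches have the same tangent if and only if their contact order is $>1$. By Theorem \ref{t:horns}, $\ell$ is therefore the same for $f$ and $g$. Thus $f$ has a canyon of degree $1$ if and only if $g$ has one, and we let them correspond.

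By Theorem \ref{t:horns}, $\Phi$ preserves the degree, the exponent, and all contact orders among tangential canyons and branches. This proves (c). By \eqref{eq:bar}, if $\cC$ grows on $B$ then $\Phi(\cC)$ grows on $\varphi(B)$, and conversely. This proves (a). So $\Phi$ restricts to a contact-preserving bijection between corresponding clusters, which proves (b).
\end{proof}

\end{document}
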